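\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\hatA}{\hat{\mathcal{A}}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\refine}{\textsc{Refine}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Weighted Half-plane Hitting Set:\\ Near-Linear Algorithms and a Quadratic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\vspace{-0.4in}

\begin{abstract}
For $n$ weighted points and $n$ half-planes in the plane, we study how to find a lightest set of points that meets every half-plane. With unit weights, an optimal $O(n\log n)$ time algorithm is known. With general weights, the best published bound is $O(n^{5/2}\log^2 n)$. We solve the problem exactly in $O(n\log n+nW)$ time for integer weights at most $W$, and within a factor $1+\eps$ in $O((n/\eps)\log n)$ time for arbitrary weights. These bounds are optimal for $W=O(\log n)$ and for fixed $\eps<1$. Under the $k$-Cycle hypothesis, the exponents of $W$ and $1/\eps$ cannot be lowered. For arbitrary weights, an exact solution takes $O(n^2)$ time. We prove that a truly subquadratic algorithm exists if and only if one exists for minimum-weight cycle in sparse directed graphs, and that pure dynamic programming needs $\Omega(n^2/\log^2 n)$ operations unconditionally.
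\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $P$ be a set of at most $n$ points in the plane, each point $p$ having a weight $w(p)>0$, and let $H$ be a set of at most $n$ closed half-planes. A point \emph{hits} the half-planes in which it lies. A subset of $P$ is a \emph{hitting set} if its points together hit all of $H$. The \emph{weighted half-plane hitting set problem} asks for a hitting set of least total weight. We write $\opt$ for that weight.

Har-Peled and Lee~\cite{HL12} solved the problem in $O(n^6)$ time. Liu and Wang lowered the bound to $O(n^4\log n)$~\cite{LW23}, to $O(n^{7/2}\log^2 n)$~\cite{LW24}, and then to $O(\kappa n^{3/2}\log^2 n)$~\cite{LW25b}, where $\kappa=\min_{h\in H}|P\cap h|\le n$. For unit weights they gave an $O(n\log n)$ time algorithm~\cite{LW25a}, which meets a lower bound of Wang and Xue~\cite{WX24}. Their algorithm discards a candidate whenever another one covers more, and this step is invalid once two different weights occur.

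In this paper we determine how far the $O(n\log n)$ bound of~\cite{LW25a} extends to weighted points. We obtain the following deterministic algorithms (Theorem~\ref{thm:main}).
\begin{itemize}
\item For integer weights at most $W$, we compute an optimal solution in $O(n\log n+nW)$ time. The case $W=1$ is the theorem of~\cite{LW25a}, and the same optimal bound now holds up to $W=O(\log n)$.
\item For arbitrary weights, we compute a $(1+\eps)$-approximation in $O((n/\eps)\log n)$ time. This is optimal for every fixed $\eps<1$ (Theorem~\ref{thm:nlogn}).
\end{itemize}
As a by-product, arbitrary weights can be handled exactly in $O(n\log n+\kappa n)=O(n^2)$ time.

One would like an exact near-linear algorithm for arbitrary weights. We prove three results against this.
\begin{itemize}
\item The problem can be solved in $O(n^{2-\delta})$ time for some $\delta>0$ if and only if a minimum-weight cycle of a directed graph with $\mu$ edges can be found in $O(\mu^{2-\delta'})$ time for some $\delta'>0$ (Theorem~\ref{thm:equiv}). The latter is a well-known open problem; see~\cite{LVW18}.
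\item Under the $k$-Cycle hypothesis, neither $O((n+W)^{2-\delta})$ nor $O((n+1/\eps)^{2-\delta})$ time is possible. For combinatorial algorithms, under a clique hypothesis, our two exponents are tight whenever $W$ or $1/\eps$ is $n^\gamma$ with $0<\gamma<1$ (Theorem~\ref{thm:cond}).
\item Without any hypothesis, a dynamic program that uses only $\min$ and $+$ needs $\Omega(n^2/\log^2 n)$ operations, even if it is told the sorted order of the weights (Theorem~\ref{thm:circuit}).
\end{itemize}

\paragraph{Related work.}
When all half-planes are lower ones, the problem is dual to covering points by lower half-planes. That case was solved in $O(n\log n)$ time for unit weights~\cite{WX24} and in $O(n^{3/2}\log^2 n)$ time for general weights~\cite{LW24}. Chan and He~\cite{CH20} gave a randomized near-linear time constant-factor approximation for weighted set cover by half-spaces in $\mathbb{R}^3$.

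Atallah, Chen, and Lee~\cite{ACL95} compute a minimum-weight cover of a circle by $N$ arcs in $O(qN+N\log N)$ time, where $q$ is the least number of arcs through a point. Our algorithms and hardness results also apply to covering points of a circle by weighted arcs.

Our approximation algorithm is related to incremental shortest paths. G\'orkiewicz and Karczmarz~\cite{GK25} maintain approximate distances under insertions of source edges in near-linear total time. They, and independently McCauley et al.~\cite{MMNNS25}, also solve the offline incremental problem by recursing on the update sequence. We borrow this recursion. After our geometric reduction, their results would already yield an approximation scheme, but with several more logarithmic factors.

\paragraph{Our approach.}
We start from the reduction of~\cite{LW25a,LW25b}, which turns the half-planes into points on a circle and each point of $P$ into up to $n/2$ weighted arcs. We show that $11n$ arcs suffice for any weights. To find them, we insert the points into a convex hull from lightest to heaviest (in a dual form), and charge arcs to the hull edges that are destroyed. A single point may keep many arcs, but the total is linear.

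A cover of the circle can begin with any arc through a fixed point, and trying the arcs one by one takes quadratic time. In a suitable order, however, the successive shortest path problems have decreasing distances. With integer weights, each distance drops at most $W$ times, so the counting argument of Even and Shiloach~\cite{ES81} applies. With real weights, we recurse on the starting arcs and discard every arc whose distance has nearly stopped changing. The key point is that an optimal solution pays for this only once, rather than once per level of the recursion.

For the lower bounds, we encode the edges of a layered directed graph as points, so that lightest hitting sets correspond to cycles.

\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation. Section~\ref{sec:reduce} gives the reduction to $O(n)$ arcs, Section~\ref{sec:algo} the algorithms, and Section~\ref{sec:lower} the lower bounds.

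\section{Preliminaries}
\label{sec:pre}

We work on a real RAM with the usual operations on $O(\log n)$-bit integers. In $O(n\log n)$ time we can check, using the convex hull of $P$, that every half-plane is hit. We assume this, and that $H\ne\emptyset$. Among half-planes with the same inward normal we keep only the smallest. After a rotation, no bounding line is vertical.

Let $m\le n$ be the number of remaining half-planes. We index them by $\Z_m$, as $h_0,\dots,h_{m-1}$, in counterclockwise order of their inward normals. The points $p_1,p_2,\dots$ of $P$ are indexed by nondecreasing weight.

We need the following standard search procedure. A similar tree is used in~\cite{LW25a}.

\begin{lemma}\label{lem:query}
Let $g_1,\dots,g_N$ be linear functions of one variable, with $N=O(n)$. A query $(i,x,y)$ asks for the smallest $i'\ge i$, or the largest $i'\le i$, with $g_{i'}(x)>y$. A batch of $O(n)$ queries can be answered in $O(n\log n)$ time. The same holds with $g_{i'}(x)\ge y$.
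\end{lemma}
\begin{proof}
Build a balanced binary tree on $1,\dots,N$, and store at each node the upper envelope of its functions. Two envelopes can be merged in linear time, so this takes $O(n\log n)$ time. A query splits its index range into $O(\log n)$ nodes, finds the nearest one whose envelope passes the test at $x$, and descends from it to a leaf. It thus evaluates $O(\log n)$ envelopes. We handle the queries by increasing $x$ and keep a pointer into each envelope. The pointers only move right, at a total cost of $O(n\log n)$.
\end{proof}

\section{Reducing to circular-point coverage with $O(n)$ arcs}
\label{sec:reduce}

An \emph{arc} of a point $p$ is a maximal set of cyclically consecutive indices $i\in\Z_m$ with $p\in h_i$. The arc has \emph{owner} $p$ and weight $w(p)$. Let $\calA$ be the collection of all arcs. A \emph{cover} is a set of arcs whose union is $\Z_m$. The next lemma is due to Liu and Wang~\cite{LW25a,LW25b}, and we include its short proof.

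\begin{lemma}\label{lem:circle}
The owners of the arcs of a cover form a hitting set of no larger weight. Moreover, $\calA$ contains a cover of weight $\opt$.
\end{lemma}
\begin{proof}
The first claim is immediate. For the second, let $P^*$ be an optimal hitting set and $p$ a vertex of its convex hull. The directions in which $p$ is extreme in $P^*$ form a circular interval. The half-planes whose inward normals lie in this interval are consecutive. Each of them contains a point of $P^*$, and hence contains $p$. So one arc of $p$ contains all their indices. Every direction has an extreme vertex, so at most one arc per vertex suffices for a cover.
\end{proof}

The size of $\calA$ can be quadratic. We now select a subset $\hatA$ of linear size.

\subsection{Defining $\hatA$}

We divide $H$ into two \emph{groups}, the upper and the lower half-planes, and treat each nonempty group separately. The half-planes of a group can be written as
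\[
s_i x+\tau y\ge c_i\qquad(1\le i\le \ell),
\]
where $s_1<\dots<s_\ell$ and the sign $\tau\in\{1,-1\}$ depends only on the group. In this local numbering they form a contiguous part of the cyclic order, possibly reversed. For $p_j=(x_j,y_j)$, define
\[
f_j(s)=s\,x_j+\tau y_j,\qquad E_j=\max\{f_1,\dots,f_j\}.
\]
Then $p_j$ hits the $i$-th half-plane exactly when $f_j(s_i)\ge c_i$. The function $E_j$ is convex and piecewise linear. Its \emph{breakpoints} are the abscissas at which its slope changes.

A \emph{run} of $p_j$ is a maximal interval $[a,b]\subseteq[1,\ell]$ of indices whose half-planes $p_j$ hits. Its \emph{span} is the real interval $[s_a,s_b]$. The \emph{anchors} of $p_j$ are the following numbers, where the last two types apply only for $j\ge2$:
\begin{enumerate}
\item $s_1$ and $s_\ell$;
\item every $s_i$ for which $j$ is the smallest index with $f_j(s_i)\ge c_i$;
\item every breakpoint $v$ of $E_{j-1}$ with $f_j(v)>E_{j-1}(v)$;
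\item the breakpoint of $E_{j-1}$, if there is one, whose left slope is less than $x_j$ and whose right slope is at least $x_j$.
\end{enumerate}
Type~1 plays the role of the left and right arcs of~\cite{LW25a}, and type~4 is adapted from~\cite{WX24}. Types~2 and~3 deal with the weights.

A run of $p_j$ is \emph{selected} if its span contains an anchor of $p_j$. For each selected run of $p_j$, in either group, we put into $\hatA$ the arc of $p_j$ that contains it.

\subsection{Correctness of the reduction}

\begin{lemma}\label{lem:size}
There are at most $11n$ anchors in total, and $|\hatA|\le 11n$.
\end{lemma}
\begin{proof}
Fix a group. There are at most $2n$ anchors of type~1, $\ell$ of type~2, and $n$ of type~4. The set on which $f_j>E_{j-1}$ is an open interval, possibly empty or unbounded. Passing from $E_{j-1}$ to $E_j$ therefore deletes the type~3 anchors of $p_j$ from the set of breakpoints, and creates at most two breakpoints. So there are at most $2n$ anchors of type~3. The two groups together have at most $10n+m\le 11n$ anchors. The runs of one point have disjoint spans, so each anchor selects at most one run.
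\end{proof}

\begin{lemma}\label{lem:dominate}
Every arc of $p_j$ is contained in an arc of $\hatA$ whose owner is $p_{j'}$ for some $j'\le j$.
\end{lemma}
\begin{proof}
We use induction on $j$. Let $\alpha\notin\hatA$ be an arc of $p_j$. It suffices to find an earlier point that hits all half-planes of $\alpha$, because the induction hypothesis then applies to an arc of that point.

By the anchors of type~1, $\alpha$ contains neither the first nor the last half-plane of a group. Hence $\alpha$ is a run $[a,b]$ within one group, and $[s_a,s_b]$ contains no anchor of $p_j$. Since there is no anchor of type~2, we have $j\ge 2$ and
\begin{equation}\label{eq:earlier}
E_{j-1}(s_i)\ge c_i\qquad\text{for all } i\in[a,b].
\end{equation}
If $E_{j-1}$ has no breakpoint in $[s_a,s_b]$, then it agrees there with a single $f_{j'}$, $j'<j$, and we are done. Otherwise, consider the pieces of $E_{j-1}$ incident to the breakpoints in $[s_a,s_b]$. Their slopes increase, and none of these breakpoints has type~4. This leaves two cases.
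\begin{itemize}
\item All these slopes are less than $x_j$. Let $v$ be the last breakpoint in $[s_a,s_b]$, and let $f_{j'}$, $j'<j$, define the piece to its right. On $[v,s_b]$ we have $f_{j'}=E_{j-1}$, so \eqref{eq:earlier} gives $f_{j'}(s_i)\ge c_i$ there. Since $v$ does not have type~3, $f_{j'}(v)\ge f_j(v)$. The function $f_{j'}-f_j$ is decreasing, so $f_{j'}(s_i)\ge f_j(s_i)\ge c_i$ for $s_a\le s_i\le v$ as well.
\item All these slopes are at least $x_j$. Let $v$ be the first breakpoint in $[s_a,s_b]$, and let $f_{j'}$ define the piece to its left. Now $f_{j'}=E_{j-1}$ on $[s_a,v]$, and $f_{j'}\ge f_j$ on $[v,s_b]$ because $f_{j'}-f_j$ is nondecreasing.
\end{itemize}
In both cases $p_{j'}$ hits all half-planes of $\alpha$.
\end{proof}

Since $j'\le j$ implies $w(p_{j'})\le w(p_j)$, Lemmas~\ref{lem:circle} and~\ref{lem:dominate} give the following.

\begin{corollary}\label{cor:reduce}
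The minimum weight of a cover contained in $\hatA$ is $\opt$.
\end{corollary}

\subsection{Computing the arcs of $\hatA$}

\begin{lemma}\label{lem:compute}
$\hatA$ can be computed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
The anchors of type~2 come from Lemma~\ref{lem:query}, applied to $f_1,f_2,\dots$ and the queries $(1,s_i,c_i)$. For types~3 and~4, we maintain the pieces of $E_j$ in a balanced search tree, as in an incremental convex hull algorithm~\cite{Pre79}. A search for the slope $x_j$ finds the anchor of type~4. The function $E_{j-1}-f_j$ is convex. Among the breakpoints, it is smallest at that anchor, or at the first or last breakpoint if that anchor does not exist. Walking outward from there lists the anchors of type~3. Each inserted or deleted piece costs $O(\log n)$ time, and there are $O(n)$ of them.

For an anchor $v$ of $p_j$, find the largest $i$ with $s_i\le v$. Only a run containing $i$ can have $v$ in its span. If $i$ exists and $p_j$ hits that half-plane, the run is delimited by the nearest indices $i'$ on either side with $c_{i'}-s_{i'}x_j>\tau y_j$. Lemma~\ref{lem:query}, applied to the functions $x\mapsto c_{i'}-s_{i'}x$, finds these indices for all anchors in $O(n\log n)$ time.

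A selected run that avoids both ends of its group is already an arc. A point has at most four other runs. All of them are selected, and they can be joined into arcs in constant time. Finally we remove duplicates by sorting.
\end{proof}

\section{Algorithms}
\label{sec:algo}

We shift the indices so that $0\in\Z_m$ lies in the fewest arcs of $\hatA$, say $q$ of them. The arcs of one point are disjoint, so $q\le\kappa$.

\subsection{Chains}

A \emph{lift} of an arc is an interval $I=[a(I),b(I))$ of integers that reduces bijectively to the arc modulo $m$. It inherits the owner and the weight of the arc. For an arc equal to $\Z_m$, we use only the lifts $[km,(k+1)m)$. Thus the lifts of an arc are translates of each other by multiples of $m$.

Let $\calI$ consist of the lifts of arcs of $\hatA$ that meet $[0,m)$, so that $|\calI|\le 22n$. The \emph{sources} are the intervals $\sigma_1,\dots,\sigma_q\in\calI$ that contain $0$. We order them so that their left endpoints $a_t=a(\sigma_t)$ satisfy $a_1\le\dots\le a_q\le 0$.

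An interval $J$ \emph{follows} $I$ if $a(J)\le b(I)<b(J)$. A \emph{chain} is a sequence of intervals of $\calI$ in which each follows the previous one. Its weight is the sum of their weights. A chain from $\sigma_t$ to $J$ is \emph{closing} if $b(J)\ge a_t+m$.

\begin{lemma}\label{lem:chain}
The owners of a closing chain form a hitting set of no larger weight. Some closing chain has weight $\opt$.
\end{lemma}
\begin{proof}
A closing chain from $\sigma_t$ covers $[a_t,a_t+m)$, which proves the first claim.

Take a minimum-weight cover in $\hatA$. As weights are positive, none of its arcs contains another. Let $\sigma_t$ be a lift of one of its arcs, say $\alpha$. Start a chain with $\sigma_t$. While the last right endpoint $b$ is less than $a_t+m$, append a lift that contains $b$ and belongs to an arc of the cover. Every appended lift meets $R=[b(\sigma_t),a_t+m)\subseteq[0,m)$. It therefore lies in $\calI$ and is not a lift of $\alpha$.

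The right endpoints increase, so no lift is repeated. Suppose two lifts $J$ and $J+km$, $k\ge1$, of one arc both meet $R$. Then $J$ contains an integer that is at least $b(\sigma_t)$ and an integer less than $a_t$. So this arc contains $\alpha$, which is impossible. Hence each arc is used at most once, and the chain has weight at most $\opt$ by Corollary~\ref{cor:reduce}.
\end{proof}

Lightest chains are computed by the following \emph{sweep}, a version of the interval shortest path algorithm of~\cite{ACL95}.

\begin{lemma}\label{lem:sweep}
Let $S\subseteq\calI$ be nonempty and given with its endpoints sorted, and let $e:S\to\mathbb{R}\cup\{\infty\}$ be initial values. In $O(|S|)$ time we can compute the values
\begin{equation}\label{eq:sweep}
\lambda(J)=\min\bigl\{e(J),\ w(J)+\min\{\lambda(I): I\in S,\ J\text{ follows }I\}\bigr\}\qquad(J\in S).
\end{equation}
\end{lemma}
\begin{proof}
Process the intervals by increasing right endpoint. Those with the same right endpoint are evaluated first and then appended to a list. The intervals that $J$ follows form a suffix of the current list, and the sorted order tells us where this suffix starts.

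Keep the suffix minima of the list on a stack, and divide the list into blocks, each ending at a stack element. The minimum of a suffix is at the end of the block in which the suffix starts. Appending an element pops some stack elements and unites their blocks with the new one. In total we perform $O(|S|)$ finds and unions of adjacent blocks of a list of length $|S|$. Gabow and Tarjan~\cite{GT85} showed that this takes $O(|S|)$ time.
\end{proof}

With $e(\sigma_t)=w(\sigma_t)$ and $e=\infty$ elsewhere, a sweep of $\calI$ finds a lightest closing chain from $\sigma_t$. One sweep per source thus solves the problem in $O(qn)$ time, as in~\cite{ACL95}. The next two algorithms share work between the sources.

\subsection{Integer weights}

\begin{lemma}\label{lem:integer}
If all weights are integers in $[1,W]$, then an optimal hitting set can be computed from $\hatA$ in $O(n\log n+nW)$ time.
\end{lemma}
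\begin{proof}
Let $G$ be the directed graph on the integers $-m,\dots,2m$ that has an edge $a(I)\to b(I)$ of weight $w(I)$ for each $I\in\calI$, and an edge $v\to v-1$ of weight zero for each $v>-m$. It has $O(n)$ edges. Let $d_t(v)$ be the distance from $a_t$ to $v$.

A closing chain from $\sigma_t$ gives a walk from $a_t$ to $a_t+m$ of the same weight. Conversely, for every $i\in[a_t,a_t+m)$, such a walk moves at some point from a vertex $\le i$ to a vertex $>i$. It then uses an interval containing $i$, so the walk yields a cover. Therefore
\[
\opt=\min_{t} d_t(a_t+m).
\]
From $a_{t+1}$ we can reach $a_t$ at no cost. From $a_1$ we can reach $a_q$ at cost at most $W$, by taking the edge of $\sigma_1$ to $b(\sigma_1)>0\ge a_q$ and moving left. Hence
\begin{equation}\label{eq:range}
d_q\le d_{q-1}\le\dots\le d_1\le d_q+W .
\end{equation}

Label the vertices with $d_1$ by Dijkstra's algorithm, and delete the unreachable ones. For $t=2,\dots,q$, lower the label of $a_t$ to zero. Whenever a label strictly drops, put its vertex on a work list. Repeatedly remove a vertex from the list and relax its outgoing edges, until the list is empty. At that moment every label is the weight of a walk from $a_t$, the label of $a_t$ is zero, and no edge can be relaxed. So the labels equal $d_t$, and we record $d_t(a_t+m)$.

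The labels are integers and never fall below $d_q$. By \eqref{eq:range}, each drops at most $W$ times during the whole algorithm, so all rounds together take $O(nW)$ time. One more run of Dijkstra's algorithm, from the best $a_t$, recovers the solution.
\end{proof}

\subsection{Approximation for arbitrary weights}

Let $D$ be the least weight of a chain from a source to an interval with right endpoint at least $m$. One sweep finds such a chain, and it is closing. If an optimal closing chain from $\sigma_t$ has its last right endpoint less than $m$, we can append $\sigma_t+m$ to it. Hence $\opt\le D\le 2\,\opt$. Put
\[
\Delta=\eps D/2\le\eps\,\opt .
\]

\paragraph{The recursion.}
For certain \emph{times} $t\in\{0,\dots,q\}$ we compute a set $S_t\subseteq\calI$ and labels $\lambda_t:S_t\to[0,D]$. At time $t$ the sources $\sigma_1,\dots,\sigma_t$ are available. Let $S_0=S_q=\calI$ and $\lambda_0\equiv D$. We obtain $\lambda_q$ by a sweep with initial value $\min\{D,w(J)\}$ for each source $J$, and $D$ for every other interval. We then call $\refine(0,q,\calI)$, where $\refine(y,z,S)$ does the following.
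\begin{enumerate}
\item If $z=y+1$, return.
\item Let $S'=\{J\in S:\lambda_y(J)-\lambda_z(J)>\Delta\}$. If $S'=\emptyset$, return.
\item Let $t=\lfloor(y+z)/2\rfloor$ and $S_t=S'$. Compute $\lambda_t$ by a sweep of $S'$ with
\[
e(J)=\begin{cases}\min\{\lambda_y(J),w(J)\}&\text{if }J\in\{\sigma_1,\dots,\sigma_t\},\\ \lambda_y(J)&\text{otherwise.}\end{cases}
\]
\item Call $\refine(y,t,S')$ and $\refine(t,z,S')$.
\end{enumerate}
A \emph{candidate} is a pair $(t,J)$ such that $t\ge1$, $\lambda_t$ has been computed, $J\in S_t$, and $b(J)\ge a_t+m$. Its value is $\lambda_t(J)$. Let $V$ be the minimum of $D$ and all candidate values.

\begin{lemma}\label{lem:invariant}
Every computed labeling $\lambda_t$ has the following properties.
\begin{enumerate}
\item[(a)] If $I,J\in S_t$ and $J$ follows $I$, then $\lambda_t(J)\le\lambda_t(I)+w(J)$.
\item[(b)] If $t'\le t$ and $\sigma_{t'}\in S_t$, then $\lambda_t(\sigma_{t'})\le w(\sigma_{t'})$.
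\item[(c)] Each $\lambda_t(J)$ lies in $[0,D]$. If it is less than $D$, it is the weight of a chain from one of $\sigma_1,\dots,\sigma_t$ to $J$.
\end{enumerate}
In addition, every call $\refine(y,z,S)$ satisfies
\begin{enumerate}
\item[(d)] $S\subseteq S_y\cap S_z$, and $\lambda_z\le\lambda_y$ on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Properties (a)--(c) hold for $\lambda_0$. For the other labelings they follow from \eqref{eq:sweep} and the initial values, using (c) for $\lambda_y$ in step~3.

Property (d) holds for the first call. To pass it to the two subcalls, we need $\lambda_z\le\lambda_t\le\lambda_y$ on $S'$. Clearly $\lambda_t\le e\le\lambda_y$. By (d) for the current call and (b) for $\lambda_z$, we have $\lambda_z\le e$ on $S'$. Induction on the right endpoint, using \eqref{eq:sweep} and (a) for $\lambda_z$, now gives $\lambda_z\le\lambda_t$.
\end{proof}

The next lemma shows that the errors of different levels do not add up. We look only at the first level at which the optimal chain loses an interval.

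\begin{lemma}\label{lem:error}
$V\le\opt+\Delta$.
\end{lemma}
\begin{proof}
Let $C$ be a closing chain of weight $\opt$, from $\sigma_{t^*}$ to $J$. Say that a call $\refine(y,z,S)$ is \emph{good} if $y<t^*\le z$ and $S$ contains every interval of $C$. The first call is good. Consider a deepest good call. By (d), both $\lambda_y$ and $\lambda_z$ are defined on all of $C$. By (a) and (b), for each $I$ in $C$ the label $\lambda_z(I)$ is at most the weight of the prefix of $C$ ending with $I$.

If $z=y+1$, then $z=t^*$, and $(z,J)$ is a candidate of value at most $\opt$.

Otherwise, some interval $I$ of $C$ is missing from $S'$, since else one of the two subcalls would be good. Thus $\lambda_y(I)\le\lambda_z(I)+\Delta$. Applying (a) for $\lambda_y$ along the rest of $C$ gives $\lambda_y(J)\le\opt+\Delta$. If $y=0$, this says that $D\le\opt+\Delta$. If $y\ge1$, then $b(J)\ge a_{t^*}+m\ge a_y+m$, so $(y,J)$ is a candidate.
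\end{proof}

\begin{lemma}\label{lem:approx}
For $0<\eps\le1$, a hitting set of weight at most $(1+\eps)\opt$ can be computed from $\hatA$ in $O((n/\eps)\log n)$ time.
\end{lemma}
\begin{proof}
If $V=D$, we output the owners of the chain that defines $D$. Otherwise $V$ is the value of a candidate $(t,J)$. By (c), there is a chain of weight $V$ from some $\sigma_{t'}$, $t'\le t$, to $J$. One sweep of $\calI$ from $\sigma_1,\dots,\sigma_t$, with back pointers, finds such a chain of weight at most $V$. It is closing, because $b(J)\ge a_t+m\ge a_{t'}+m$. Lemmas~\ref{lem:chain} and~\ref{lem:error} give the bound on the weight.

For the running time, we sort the endpoints once and pass filtered lists, with their labels, down the recursion. A call then takes $O(|S|)$ time, which we charge to the set $S'$ of its parent. The first call takes $O(n)$ time.

Fix $J\in\calI$. In a call with $J\in S$, call $\lambda_y(J)-\lambda_z(J)$ the \emph{gap} of $J$. Gaps are nonnegative by (d), and the first gap is at most $D$. When $J$ is passed to the two subcalls, its gaps there add up to its present gap. So the gaps of $J$ at any one depth sum to at most $D$, and at most $D/\Delta=2/\eps$ calls at that depth have $J\in S'$. There are $O(n)$ intervals and $O(\log n)$ depths.
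\end{proof}

Combining Lemma~\ref{lem:compute} with the three algorithms of this section, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $P$ be a set of at most $n$ points with positive weights, and let $H$ be a set of at most $n$ half-planes, each hit by $P$. There are deterministic algorithms that compute
\begin{enumerate}
\item a minimum-weight hitting set in $O(n\log n+nW)$ time, if the weights are integers at most $W$;
\item a hitting set of weight at most $(1+\eps)\opt$ in $O((n/\eps)\log n)$ time, for any $0<\eps\le1$;
\item a minimum-weight hitting set in $O(n\log n+\kappa n)$ time, where $\kappa=\min_{h\in H}|P\cap h|$.
\end{enumerate}
\end{theorem}

\section{Lower bounds}
\label{sec:lower}

We first extend the $\Omega(n\log n)$ bound of~\cite{WX24} to approximation algorithms.

\begin{theorem}\label{thm:nlogn}
In the algebraic decision tree model, approximating the problem within any factor less than $2$ takes $\Omega(n\log n)$ time, even for unit weights.
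\end{theorem}
\begin{proof}
Let $N=n-2\ge2$. Take the half-planes $y\ge(2i+1)x-i(i+1)$ for $0\le i<N$. A point $(z,z^2)$ misses the $i$-th one exactly when $i<z<i+1$. Given reals $z_1,\dots,z_N$, let $P$ consist of the points $(z,z^2)$ with $z\in\{z_1,\dots,z_N,1/2,3/2\}$. Then $\opt=2$ if all $z_j$ lie in $(0,N)\setminus\Z$, and $\opt=1$ otherwise. The algorithm distinguishes these cases. The inputs of the first case form $N^N$ connected components of $\mathbb{R}^N$. By Ben-Or's theorem~\cite{BO83}, deciding membership in a subset of $\mathbb{R}^N$ with $K$ components takes depth $\Omega(\log K)-O(N)$.
\end{proof}

\subsection{From layered graphs to hitting sets}

A \emph{layered graph} is a simple directed graph whose vertices are divided into $k\ge5$ nonempty layers $V_0,\dots,V_{k-1}$, with every edge going from some $V_i$ to $V_{i+1\bmod k}$. A \emph{tour} is a cycle with exactly $k$ edges. Number the vertices $0,\dots,M-1$ layer by layer. For an edge $e=(u,v)$, let $\alpha_e=\{u,u+1,\dots,v-1\}\subseteq\Z_M$.

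The sets $\alpha_e$ of a tour partition $\Z_M$. Conversely, if the sets of some edges partition $\Z_M$, then each of them begins where another ends. These edges form a cycle that passes through the layers once, which is a tour.

\begin{lemma}\label{lem:embed}
In linear time we can construct half-planes $h_0,\dots,h_{M-1}$ and a point $p_e$ for each edge $e$, such that $p_e\in h_i$ if and only if $i\in\alpha_e$. All coordinates are rationals with $O(\log M)$ bits.
\end{lemma}
\begin{proof}
Place points $\zeta_0,\rho_0,\zeta_1,\rho_1,\dots,\zeta_{M-1},\rho_{M-1}$ counterclockwise on the unit circle, as follows. Split the layers into five nonempty sets of consecutive layers. For the vertices $i$ of the $j$-th set, put $\zeta_i$ and $\rho_i$ within angle $\pi/20$ of the direction $2\pi j/5$. For this we can use the points $(1-\theta^2,2\theta)/(1+\theta^2)$, with $\theta$ equally spaced in five fixed rational intervals. For every edge $e=(u,v)$, the counterclockwise angle from $\zeta_u$ to $\zeta_v$ is then less than $\pi$. Define
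\[
h_i=\{p:\langle\rho_i,p\rangle\ge1\},\qquad p_e=\frac{\zeta_u+\zeta_v}{1+\langle\zeta_u,\zeta_v\rangle}.
\]
The line $\langle\,\cdot\,,p_e\rangle=1$ passes through $\zeta_u$ and $\zeta_v$. Its side away from the origin contains precisely the shorter circular arc between them. That arc contains $\rho_i$ exactly when $i\in\alpha_e$.
\end{proof}

If some $h_i$ contains no point, then the graph has no tour. The reductions below test for this first.

\subsection{Equivalence with minimum-weight cycle}

\begin{theorem}\label{thm:equiv}
For bounded-error randomized algorithms, the following are equivalent.
\begin{enumerate}
\item For some $\delta>0$, the weighted half-plane hitting set problem can be solved in $O(n^{2-\delta})$ time.
\item For some $\delta>0$, a minimum-weight cycle in a directed graph with $\mu$ edges and nonnegative weights can be found in $O(\mu^{2-\delta})$ time.
\end{enumerate}
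\end{theorem}
\begin{proof}
We may take $\delta<1$. Assume the second statement, and compute $\hatA$. Build a balanced binary tree with leaves $0,\dots,m-1$, and direct its edges upward with weight zero. Add a vertex for each $\alpha\in\hatA$. It receives edges of weight zero from $O(\log n)$ tree nodes whose leaf sets partition $\alpha$. It has one outgoing edge, of weight $w(\alpha)$, to the leaf $b(I)\bmod m$, where $I$ is a lift of $\alpha$. We call this leaf the \emph{exit} of $\alpha$.

A cycle visits a nonempty cyclic sequence of arcs, each containing the exit of the previous one. These arcs form a cover. Conversely, map each arc of an optimal cover to an arc of that cover containing its exit. This map has a cycle, which gives a closed walk of weight at most $\opt$. So a minimum-weight cycle yields an optimal cover. The graph has $O(n\log n)$ edges, and the first statement follows.

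Now assume the first statement. Consider a directed graph with edge weights $c$. We may assume that it has no loops, parallel edges, or isolated vertices. Let $r=\max\{4,\lceil\mu^{\delta/3}\rceil\}$.

With high probability, a random sample of $O((\mu/r)\log\mu)$ vertices meets any fixed cycle with more than $r$ edges. Dijkstra's algorithm finds a lightest cycle through each sampled vertex, in $O((\mu^2/r)\log^2\mu)$ time overall.

For shorter cycles, form a layered graph with copies $v_0,\dots,v_r$ of each vertex $v$. For each edge $(u,v)$ and each $0\le i<r$, add $(u_i,v_{i+1})$ with weight $c(u,v)$. For each $v$, add the edges $(v_1,v_2),\dots,(v_{r-1},v_r),(v_r,v_0)$ with weight zero. The tours represent the closed walks with between $1$ and $r$ edges, and each such walk contains a cycle of no larger weight.

Apply Lemma~\ref{lem:embed} with $w(p_e)=L|\alpha_e|+c(e)$, where $L$ exceeds the total weight of the layered graph. A tour of weight $c^*$ gives a hitting set of weight $LM+c^*<L(M+1)$. Every other hitting set covers some index twice and weighs at least $L(M+1)$. So we find a lightest tour, if one exists, in $O((r\mu)^{2-\delta})=O(\mu^{2-\delta/3})$ time. The total time is $O(\mu^{2-\delta/3}\log^2\mu)$.
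\end{proof}

\subsection{The dependence on $W$ and $\eps$}

The \emph{$k$-Cycle hypothesis}~\cite{AHRVW19} says that for every $\delta>0$ there is a $k$ such that no randomized $O(\mu^{2-\delta})$ time algorithm detects a $k$-cycle in directed graphs with $\mu$ edges. The \emph{combinatorial $k$-Clique hypothesis} (see~\cite{ABV18}) says that, for all $k\ge3$ and $\delta>0$, no combinatorial algorithm detects a $k$-clique in $\nu$-vertex graphs in $O(\nu^{k-\delta})$ time. As usual, ``combinatorial'' informally excludes methods such as fast matrix multiplication. Several other fine-grained hypotheses have recently been refuted~\cite{AV26,Fis26}. We know of no refutation of these two, and only Theorem~\ref{thm:cond} relies on them.

\begin{lemma}\label{lem:blocks}
Let $\Gamma$ be a disjoint union of layered graphs with $k$ layers, called blocks, each with at most $N$ vertices per layer. Let $B=(k+2)N$. The points of Lemma~\ref{lem:embed} can be given positive integer weights at most $B+N$ so that $\opt=kB$ if $\Gamma$ has a tour, and $\opt\ge kB+1$ otherwise.
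\end{lemma}
\begin{proof}
Number each layer block by block, using the same order of blocks in all layers. Let $\pi(v)\in[1,N]$ be the rank of $v$ within its block and layer. For $e=(u,v)$, set $w(p_e)=B+\pi(v)-\pi(u)$. Every tour gives a hitting set of weight $kB$.

The last vertex of $V_i$ lies in $\alpha_e$ only if $e$ leaves $V_i$. So a hitting set uses an edge leaving each layer. If it has more than $k$ points, it weighs more than $(k+1)(B-N)>kB$.

Suppose it has exactly $k$ points, with edges $(u_i,v_{i+1})$, where $u_i,v_i\in V_i$. Then $u_i\le v_i$, since otherwise the index $v_i$ is uncovered. Hence the block of $u_i$ is no later than that of $v_i$, which is the block of $u_{i-1}$. Going around the layers, we see that all $k$ edges lie in one block. The weight is $kB+\sum_i(\pi(v_i)-\pi(u_i))\ge kB$, with equality only if $u_i=v_i$ for all $i$.
\end{proof}

For constant $k$, a tour can thus be detected by an exact algorithm with $W=O(N)$, or by an approximation algorithm with $1/\eps=2kB=O(N)$.

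\begin{theorem}\label{thm:cond}
Let $Q=W$ for exact algorithms with integer weights at most $W$, and let $Q=1/\eps$ for $(1+\eps)$-approximation algorithms. In both settings, the following hold for every $\delta>0$.
\begin{enumerate}
\item Under the $k$-Cycle hypothesis, no algorithm runs in $O((n+Q)^{2-\delta})$ time.
\item Under the combinatorial $k$-Clique hypothesis, for every $0<\gamma<1$, no combinatorial algorithm handles all instances with $Q\le n^\gamma$ in $O(n^{1+\gamma-\delta})$ time.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first claim, take $\delta<1$ and use color-coding~\cite{AYZ95}. Assign each vertex a random layer in $\Z_k$, and keep the edges that go from a layer to the next. A fixed $k$-cycle becomes a tour with probability at least $k^{-k}$. If $k<5$, insert copies of a layer joined by matchings. Lemma~\ref{lem:blocks}, with one block, gives $n,Q=O(\mu)$. So $k$-cycles could be detected in $O(\mu^{2-\delta})$ time for every constant $k$.

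For the second claim, take $\delta<\gamma$. We use the encoding of cliques as cycles from~\cite{LVW18}. Choose $r\ge2$ with $\gamma\le r/(r+1)$, and let $k=2r+1$. Given a graph with $\nu$ vertices, put $g=\lceil\nu^{k\gamma/(r(1+\gamma))}\rceil$. The choice of $r$ ensures that $g\le\nu$. Divide the vertices into $\lceil\nu/g\rceil$ parts of size at most $g$.

For each $k$-tuple $(U_0,\dots,U_{k-1})$ of parts, build a block whose $i$-th layer is $U_i\times\dots\times U_{i+r-1}$, with indices modulo $k$. Join $(y_i,\dots,y_{i+r-1})$ to $(y_{i+1},\dots,y_{i+r})$ if $y_i,\dots,y_{i+r}$ form an $(r+1)$-clique. Any two elements of $\Z_k$ are at cyclic distance at most $r$. So some block has a tour if and only if the graph has a $k$-clique.

The blocks have total size $O((\nu/g)^kg^{r+1})=O(\nu^{k/(1+\gamma)})$, and $N\le g^r=O(\nu^{k\gamma/(1+\gamma)})$. Taking $n$ to be a large constant times $\nu^{k/(1+\gamma)}$ gives $Q\le n^\gamma$. The clique would be detected in $O(\nu^{k-k\delta/(1+\gamma)})$ time.
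\end{proof}

\subsection{Pure dynamic programming}

Fix the geometry of $P$ and $H$, and regard the weights as variables. A \emph{$(\min,+)$-circuit} has these variables and real constants as inputs, and its gates compute the minimum or the sum of two values. This is the standard model of pure dynamic programming~\cite{Juk15}, and it includes the recurrence of~\cite{LW25b}.

Once the order of the weights is known, $\hatA$ is fixed. Each inner minimum in \eqref{eq:sweep} can then be assembled from $O(\log n)$ minima over dyadic ranges, so $O(n^2\log n)$ gates suffice. We show that this is optimal up to logarithmic factors. The proof follows the gate-counting method of Jerrum and Snir~\cite{JS82}; see also~\cite{KPR20}.

\begin{theorem}\label{thm:circuit}
For every large $n$, there are at most $n$ points, at most $n$ half-planes, and a vector $w^\circ$ of distinct positive weights with the following property. Every $(\min,+)$-circuit that computes $\opt$ for all weight vectors in some neighborhood of $w^\circ$ has $\Omega(n^2/\log^2 n)$ gates.
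\end{theorem}
\begin{proof}
Let $r$ be the largest integer with $4r2^r\le n$. Take $k=2r$ layers, each a copy of $\{0,1\}^r$. Join $(y_i,\dots,y_{i+r-1})\in V_i$ to $(y_{i+1},\dots,y_{i+r})\in V_{i+1}$ for all bits $y_i,\dots,y_{i+r}$. There are $4r2^r$ edges. The tours correspond to the $4^r=\Omega(n^2/\log^2 n)$ cyclic bit strings of length $2r$, and the vertex of a tour in $V_i$ records bits $i,\dots,i+r-1$. We identify a set of edges with its $0/1$ vector.

Apply Lemma~\ref{lem:embed}, and let $w^\circ(p_e)=\sum_{i\in\alpha_e}2^i$. These weights are distinct. Every hitting set weighs at least $2^M-1$, with equality exactly for tours. Hence, for all small vectors $\eta$, the optimum for the weights $w^\circ+\eta$ is
\begin{equation}\label{eq:local}
2^M-1+\min_{T\text{ a tour}}\langle T,\eta\rangle .
\end{equation}

For small $\eta$, each gate $g$ has value $c_g+\min_{\beta\in X_g}\langle\beta,\eta\rangle$, where $c_g$ is its value at $w^\circ$ and $X_g$ is a finite set of nonnegative integer vectors. For a variable, $X_g$ consists of its unit vector, and for a constant it is $\{0\}$. For a sum gate with inputs $g',g''$, it is the Minkowski sum $X_{g'}+X_{g''}$. For a min gate, it is the union of the sets of those inputs whose value at $w^\circ$ is $c_g$.

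By \eqref{eq:local}, the set $X_{\rm out}$ of the output gate has the same convex hull as the set of tours. This hull lies in the unit cube, so all its integer points are vertices of it. Thus $X_{\rm out}$ is exactly the set of tours.

We assign a sum gate to each tour $T$ by walking down from the output. At the current gate $g$ we maintain a decomposition $T=\beta+\xi$ such that $\beta\in X_g$, $\beta$ has more than $r$ edges, and $\xi+X_g\subseteq X_{\rm out}$. Initially $\beta=T$. At a min gate, we move to an input that contributes $\beta$ to $X_g$. At a sum gate, we write $\beta=\beta'+\beta''$ with $\beta'\in X_{g'}$ and $\beta''\in X_{g''}$. If one summand has more than $r$ edges, we move to its gate and add the other summand to $\xi$. Otherwise we stop. The walk cannot reach an input of the circuit, so it stops at a sum gate. There $T$ is divided into three parts $\beta',\beta'',\xi$ with at most $r$ edges each, and $\xi+X_{g'}+X_{g''}\subseteq X_{\rm out}$.

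Suppose a tour $\tilde T$ stops at the same gate, with summands $\tilde\beta'$ and $\tilde\beta''$. For an edge vector $\beta$, let $\partial\beta$ give the out-degree minus the in-degree of each vertex. Both $\xi+\beta'+\beta''$ and $\xi+\tilde\beta'+\beta''$ are tours, so $\partial\beta'=\partial\tilde\beta'$. Likewise $\partial\beta''=\partial\tilde\beta''$.

Now take a vertex of $T$ whose two edges in $T$ belong to different parts. At this vertex $\partial\beta'$ or $\partial\beta''$ is nonzero, so the vertex also lies on $\tilde T$. As each part has at most $r$ edges, such vertices occur along $T$ at intervals of at most $r$ layers. Together they record all $2r$ bits, and hence $\tilde T=T$. The circuit therefore has at least $4^r$ sum gates.
\end{proof}

Two gaps remain. We do not know whether the approximation can be computed in $O(n\log n+n/\eps)$ time. Also, our near-quadratic lower bounds are unconditional only for pure dynamic programming. By Theorem~\ref{thm:equiv}, removing this restriction would settle the complexity of minimum-weight cycle in sparse directed graphs.

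\end{document}
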